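\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ii{{\boldsymbol{i}}}
\def\jj{{\boldsymbol{j}}}
\def\rr{{\boldsymbol{r}}}
\def\nn{{\boldsymbol{n}}}
\def\eX{{\boldsymbol{e}_x}}
\def\eY{{\boldsymbol{e}_y}}

\begin{document}

\title{Exact symmetries and optimal couplings in shaken quantum Ising lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum compass model owes its twofold degeneracy to one conserved parity for each row and each column. It has been proposed to obtain this model by shaking an Ising lattice, but the usual averaging arguments respect these parities only approximately. We show that they can be conserved exactly. For always-on Ising couplings of any finite range, we construct periodic transverse drives whose Floquet operator commutes with all the parities and agrees with the compass evolution to any prescribed order in the period. The amplitude is bounded independently of the lattice size. The construction applies to every two-body model obtainable by averaging over ideal, spatially periodic pulses, and it loses an arbitrarily small fraction of the coupling strength. We also determine the best possible strength. For Ising interactions of range $R$ and nearest-neighbour value $J$, the supremum of the isotropic compass coupling is $J/[4\cos(\pi/(R+2))]$. The travelling-wave drive of the original proposal is shown not to give the compass model, and a monochromatic replacement is provided.
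\end{abstract}
\maketitle

\section{Introduction}

One way to shield a qubit from its environment is to store it in a degeneracy enforced by nonlocal symmetries \cite{Kitaev}. Dou\c{c}ot \textit{et al.} \cite{Doucot} pointed out that such a degeneracy occurs in the quantum compass model \cite{Nussinov},
\begin{equation}
H_{\rm C}=-a\sum_\jj\sigma^x_\jj\sigma^x_{\jj+\eX}-b\sum_\jj\sigma^y_\jj\sigma^y_{\jj+\eY},
\label{compass}
\end{equation}
which we take on an $n\times m$ lattice with free boundaries. Atomic simulators naturally provide Ising couplings instead. Fern\'andez-Lorenzo, Garc\'{\i}a-Ripoll and Porras \cite{FGP} proposed to convert these into Eq.~\eqref{compass} with a travelling-wave drive. They treated nearest-neighbour couplings in the rotating-wave approximation, and left open the long-range couplings of trapped ions.

More general tools are available. Wocjan, Janzing and Beth \cite{WJB} characterized the average Hamiltonians that instantaneous pulses can produce, and there are efficient methods for designing such sequences \cite{Leung,Votto,Friese}. Finite pulse widths can be compensated to first order \cite{Bookatz,Votto,Gong}. Kim and Marvian \cite{Kim} have recently reached arbitrary order in both the period and the pulse width. Their remaining error need not respect the symmetries of the target, and their cycle takes longer, per unit of simulated time, as the order grows. In a separate line of work, Le, Cykiert and Ginossar \cite{Le} observed that undriven spins split an Ising lattice into commuting blocks. They found numerically, for blocks of a few spins, gates of unit fidelity to machine precision. Related pulses appear in Refs.~\cite{Kanaar,Chevallier}.

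In this work we prove that exact symmetry, arbitrary order and nearly optimal strength can be had together, at an amplitude that does not grow with the lattice (Theorem~\ref{thm:exact}). We also find the optimal strength of the isotropic compass model for every interaction range (Theorem~\ref{thm:opt}). The two results cover finite arrays with power-law couplings, although in that case the amplitude depends on the size.

Section~II recalls the symmetries to be preserved. Section~III examines and corrects the photon-assisted tunneling scheme. The optimal couplings are derived in Sec.~IV and the exact drives in Sec.~V. Section~VI describes the simplest implementation, and Sec.~VII concludes. Three lemmas are proved in the appendices.

\section{Symmetry properties of the compass model}

The row and column parities
\begin{equation}
P_{j_y}=\prod_{j_x}\sigma^y_{(j_x,j_y)},\qquad
Q_{j_x}=\prod_{j_y}\sigma^x_{(j_x,j_y)}
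\end{equation}
commute with each bond term of $H_{\rm C}$ separately. A row and a column share one site, so $P_{j_y}$ and $Q_{j_x}$ anticommute \cite{Doucot}.

Suppose that the propagator $U(T)$ over one driving period commutes with both. Within any eigenspace of $U(T)$, the operator $Q_{j_x}$ then exchanges the subspaces $P_{j_y}=\pm1$, so every quasienergy has even multiplicity. The parities are also conserved after any number of periods, however much energy the system absorbs. Approximate commutation guarantees neither property.

\section{Photon-assisted tunneling}

We place $N$ spins on a finite set $\Lambda\subset\mathbb Z^2$, with Hamiltonian
\begin{align}
H(t)&=H_0-\frac12\sum_\jj u_\jj(t)\,\sigma^z_\jj,\label{driven}\\
H_0&=-\sum_{\{\ii,\jj\}\subset\Lambda}J(\ii-\jj)\,\sigma^x_\ii\sigma^x_\jj .
\end{align}
The couplings $J(\rr)=J(-\rr)$ are real, are never switched off, and vanish for $|\rr|_\infty>R$. We assume that $J_x=J(\eX)$ and $J_y=J(\eY)$ are nonzero, and write
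\begin{equation}
\alpha=a/J_x,\qquad \beta=b/J_y .
\end{equation}

Given angles $\theta_\jj$, let $V(\theta)=\exp(\frac i2\sum_\jj\theta_\jj\sigma^z_\jj)$ and $\nn_\jj=(x_\jj,y_\jj)=(\cos\theta_\jj,\sin\theta_\jj)$. The rotated Ising Hamiltonian $H[\theta]=V(\theta)^\dagger H_0V(\theta)$ is
\begin{equation}
H[\theta]=-\sum_{\{\ii,\jj\}}J(\ii-\jj)\,(\nn_\ii\cdot\boldsymbol\sigma_\ii)(\nn_\jj\cdot\boldsymbol\sigma_\jj).
\label{frame}
\end{equation}
In the interaction picture of the drive, the evolution is generated by $H[\theta(t)]$ with $\dot\theta_\jj=u_\jj$. The rotating-wave approximation replaces $\nn_\ii\nn_\jj^{\sf T}$ by its time average. In terms of $F_\pm=\langle e^{i(\theta_\ii\pm\theta_\jj)}\rangle$, this average is
\begin{equation}
M=\frac12\begin{pmatrix}{\rm Re}(F_-+F_+)&{\rm Im}(F_+-F_-)\\ {\rm Im}(F_++F_-)&{\rm Re}(F_--F_+)\end{pmatrix}.
\label{M}
\end{equation}
For the rest of this section only nearest neighbours are coupled.

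Up to an overall sign and static rotations, the drive of Ref.~\cite{FGP} is $\theta_\jj=\Omega t+\eta\sin(2\Omega t+\phi_\jj)$, with $\phi_\jj=\Delta\phi_xj_x+\Delta\phi_yj_y$. On a bond with phase difference $\Delta\phi$ and mean phase $\bar\phi$, the Jacobi--Anger expansion gives
\begin{align}
F_-&=\mathcal J_0\big(2\eta\sin(\Delta\phi/2)\big),\nonumber\\
F_+&=-\mathcal J_1\big(2\eta\cos(\Delta\phi/2)\big)\,e^{-i\bar\phi}.
\end{align}
Thus $M$ is symmetric, with principal axes at the angles $-\bar\phi/2$ and $(\pi-\bar\phi)/2$. The corresponding eigenvalues are the same on all parallel bonds.

A compass model with $ab\neq0$ has three properties that survive single-site rotations. Every $M$ has rank one, collinear bonds meeting at a site use the same spin axis there, and perpendicular bonds use orthogonal axes. Here the axis turns by $\Delta\phi/2$ from one bond to the next. For $n,m\ge3$ the second property therefore forces $\Delta\phi_x,\Delta\phi_y\in2\pi\mathbb Z$. The drive is then uniform and the third property fails. Hence no choice of parameters gives Eq.~\eqref{compass}.

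The discrepancy comes from the gauge transformation that precedes Eq.~(21) in the arXiv version of Ref.~\cite{FGP}. It removes $\bar\phi$ from the $\sigma^+\sigma^+$ terms, but it also multiplies the $\sigma^+\sigma^-$ terms by $e^{\pm i\Delta\phi/2}$, and this factor is missing there.

Two standing waves repair the scheme. Take
\begin{equation}
\theta_\jj=\Omega t+\eta\big[(-1)^{j_y}\sin\Omega t+(-1)^{j_x}\cos\Omega t\big].
\label{standing}
\end{equation}
All bonds now have $F_-=\mathcal J_0(2\eta)$. Horizontal bonds have $F_+=\mathcal J_2(2\eta)$, and vertical bonds have $F_+=-\mathcal J_2(2\eta)$. At the first maximum of $\mathcal J_1$, $2\eta\approx1.841$, one has $\mathcal J_0=\mathcal J_2$. Equation~\eqref{M} then gives the compass model with $\alpha=\beta\approx0.316$. This still relies on the rotating-wave approximation, and the coupling is not the largest possible.

\section{Optimal couplings}

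We call a spatially periodic assignment $\theta:\mathbb Z^2\to\mathbb R/2\pi\mathbb Z$ a \emph{frame}. An \emph{averaged Hamiltonian} is a finite convex combination
\begin{equation}
H=\sum_\nu w_\nu H[\theta^\nu]=\sum_{\{\ii,\jj\}\subset\Lambda}h_{\ii\jj}
\label{avg}
\end{equation}
over frames, where $h_{\ii\jj}$ collects the terms on one pair. Ideal pulses produce such Hamiltonians to first order in the period.

For the upper bound we allow much more: single-site fields of any strength, along any axes, with any dependence on site and time. We say that such fields \emph{simulate} $H_{\rm C}$ on a given lattice if, along a sequence $T\to0$, there are drives and products $A,B$ of single-site unitaries such that
\begin{equation}
\|AU(T)B-e^{-iTH_{\rm C}}\|=o(T).
\label{sim}
\end{equation}
This is the usual infinitesimal notion of simulation \cite{WJB,Vidal}, and it includes rotating-wave schemes.

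\begin{theorem}\label{thm:opt}
Let $\xi=\pi/(R+2)$ and $\gamma_R=1/(2\cos\xi)$.

(i) Suppose that $n,m\ge R+1$ and that $J(r\eX)$ and $J(r\eY)$ are nonzero for $1\le r\le R$. If single-site fields simulate $H_{\rm C}$, then $|\alpha|+|\beta|\le\gamma_R$.

(ii) $H_{\rm C}$ is an averaged Hamiltonian if $|\alpha|=|\beta|=\gamma_R/2$, if $|\alpha|+|\beta|\le1/2$, or if $R=1$ and $|\alpha|+|\beta|\le\gamma_1=1$.
\end{theorem}

The proof of (i) is a positivity argument of the kind introduced in Ref.~\cite{WJB}. The constant is that of Fej\'er's extremal problem for nonnegative trigonometric polynomials \cite{Fejer}. The values $\alpha=\beta=0.5368$ reported in Ref.~\cite{FGP} exceed the bound, which confirms the analysis of Sec.~III independently.

\subsection{Upper bound}

Moving all single-site unitaries to the left gives $AU(T)B=V'\tilde U$. Here $V'$ is a product of single-site unitaries, and $\tilde U$ is generated by Eq.~\eqref{frame} with unit vectors $\nn_\jj(t)=(x_\jj,y_\jj,z_\jj)$. Let $\bar H$ be the time average of this generator. Its norm is $\|H_0\|$ at all times, so $\tilde U=1-iT\bar H+O(T^2)$ uniformly in the drive. Equation~\eqref{sim} then implies, for each single-site Pauli operator $\sigma$,
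\begin{equation}
V'\sigma V'^\dagger-\sigma=-iT[H_{\rm C}-\bar H,\sigma]+o(T).
\end{equation}
The left side is a single-site operator, whereas the commutator contains only two-site Pauli products. They are orthogonal in the trace inner product, so the commutator tends to zero. This holds for every $\sigma$, and $H_{\rm C}-\bar H$ is traceless. Hence $\bar H\to H_{\rm C}$.

It follows that $\langle x_\jj x_{\jj+r\eX}\rangle$ tends to $\alpha$ for $r=1$ and to zero for $2\le r\le R$. The same holds for $\langle y_\jj y_{\jj+r\eY}\rangle$, with $\beta$ in place of $\alpha$.

Let $v_k\propto\sin k\xi$ for $1\le k\le R+1$, with $\sum v_k^2=1$. The recurrence $v_{k-1}+v_{k+1}=2v_k\cos\xi$, with $v_0=v_{R+2}=0$, gives $\sum v_kv_{k+1}=\cos\xi$. Choose a sign $\epsilon$ with $\epsilon\alpha=-|\alpha|$. For each row $l$ of an $(R+1)\times(R+1)$ square,
\begin{align}
0&\le\Big\langle\Big(\sum_k\epsilon^kv_kx_{(k,l)}\Big)^2\Big\rangle\nonumber\\
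&=\sum_kv_k^2\langle x_{(k,l)}^2\rangle-2|\alpha|\cos\xi+o(1).
\end{align}
We multiply by $v_l^2$, sum over $l$, and add the corresponding inequality for $y$ along the columns. The result is
\begin{equation}
2(|\alpha|+|\beta|)\cos\xi\le\sum_{k,l}v_k^2v_l^2\langle x_{(k,l)}^2+y_{(k,l)}^2\rangle+o(1).
\end{equation}
The sum is at most one, which proves (i).

\subsection{Spirals that attain the bound}

We describe convex combinations as random frames. Let $\rho$ and $\rho'$ be independent, uniformly random sign sequences of period $R+1$, and set
\begin{align}
\nn_\jj&=(\rho_{j_y}\cos\psi_\jj,\ \rho'_{j_x}\sin\psi_\jj),\nonumber\\
\psi_\jj&=k(j_x+j_y)+\psi_0 .
\end{align}
The offset $\psi_0$ is $0$ or $\pi/2$ with equal probability. Independently, the pitch $k$ takes the values $k_l=\pi+(2l+1)\xi$, $0\le l\le R+1$, with weights
\begin{equation}
w_l=\frac{1+2\gamma_R\cos k_l}{R+2}.
\end{equation}
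These are nonnegative because $\cos k_l\ge-\cos\xi$. Since $\sum_le^{iqk_l}=0$ for $1\le|q|\le R+1$, we have
\begin{equation}
\sum_lw_l\cos(rk_l)=\delta_{r0}+\gamma_R\delta_{r1},\qquad0\le r\le R.
\label{quad}
\end{equation}
In particular, the weights sum to one.

Consider two distinct sites within range $R$. Averaging over the signs removes every product $x_\ii y_\jj$. It leaves $x_\ii x_\jj$ only within a row and $y_\ii y_\jj$ only within a column. At distance $r$, the average over $\psi_0$ turns the surviving product into $\frac12\cos kr$. Equation~\eqref{quad} therefore gives $H_{\rm C}$ with $\alpha=\beta=\gamma_R/2$.

Next take $\nn_\jj=(\rho_{j_y}\rho'_{\lfloor(j_x+e)/2\rfloor},0)$, with $e$ uniform in $\{0,1\}$. Only horizontal neighbours in the same dimer remain coupled, so $(\alpha,\beta)=(1/2,0)$. For $R=1$, the choice $\nn_\jj=(\rho_{j_y},0)$ gives $(1,0)$. Exchanging the roles of $x$ and $y$ gives $(0,1/2)$ and $(0,1)$. Multiplying $x_\jj$ by $(-1)^{j_x}$ reverses $\alpha$, and multiplying $y_\jj$ by $(-1)^{j_y}$ reverses $\beta$. Convexity completes the proof of (ii).

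\section{Exact driving}

We now dispense with both instantaneous pulses and the rotating-wave approximation. Propagators are understood up to a global phase.

\begin{theorem}\label{thm:exact}
Let $H=\sum h_{\ii\jj}$ be an averaged Hamiltonian, let $0<\kappa<1$, and let $p\ge1$ be an integer. There are constants $C,T_0>0$ with the following property. For each $0<T\le T_0$ there is a $T$-periodic, spatially periodic, piecewise constant drive, with $|u_\jj|\le C/T$ and at most $C$ switchings per period, such that for every finite $\Lambda$:

(a) $U(T)$ commutes exactly with every operator that commutes with all the $h_{\ii\jj}$;

(b) $\|U(T)-e^{-i\kappa TH}\|\le CNT^{p+1}$.

\noindent Neither the drive nor the constants depend on $\Lambda$. If they are allowed to depend on $\Lambda$, one can also achieve

(c) $U(T)=e^{-i\kappa TH}$.
\end{theorem}

\subsection{Ingredients}

The first ingredient removes all effects of finite pulse width. It is proved in Appendix~\ref{app:A}.

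\begin{lemma}\label{lem:rot}
For each frame $\theta$ there is a constant $C_1$ with the following property. For every sufficiently small $\varepsilon>0$, some spatially periodic, piecewise constant drive has propagator exactly $V(\theta)$ on every $\Lambda$. Its duration is at most $C_1\varepsilon$, its amplitude is at most $C_1/\varepsilon$, and it has at most $C_1$ switchings.
\end{lemma}

The second is a product formula that spends little time going backwards. It is a variant of known compositions \cite{Suzuki,McLachlan}, derived in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:pf}
Let $w_1,\dots,w_r\ge0$ have sum $w$, and let $p\ge1$ and $\zeta>0$. There are finitely many indices $\nu_k$ and real numbers $c_k$, with $\sum c_k=w$ and $\sum|c_k|\le(1+\zeta)w$, such that for any matrices $A_\nu$,
\[
\prod_ke^{-itc_kA_{\nu_k}}=e^{-it\sum_\nu w_\nu A_\nu}+O(t^{p+1}).
\]
\end{lemma}

The third makes the averaging exact on finite blocks. A \emph{word} is a finite product $\prod_ke^{-it_kH[\theta^k]}$. Its \emph{length} is $\sum|t_k|$ and its \emph{net time} is $\sum t_k$. The \emph{clusters} of a set $S\subset\mathbb Z^2$ are its connected components when sites with $|\ii-\jj|_\infty\le R$ are joined. We call $S$ a \emph{block set} if it is periodic and its clusters are finite. We write $H_S$ for the sum of the $h_{\ii\jj}$ with both sites in $S\cap\Lambda$. Appendix~\ref{app:C} proves the following.

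\begin{lemma}\label{lem:block}
Let $S$ be a block set and let $\zeta>0$. For every sufficiently small $t>0$ there is a word that equals $e^{-itH_S}$ on every $\Lambda$. Its length is at most $(1+\zeta)t+o(t)$, and its net time is $t+o(t)$. It has a bounded number of factors, whose frames come from a finite list independent of $t$.
\end{lemma}

We also use standard sign refocusing \cite{Leung}. Colour each site by its coordinates modulo $R+1$. There are $\chi=(R+1)^2$ colours, and coupled sites have different colours. For $s\in\{\pm1\}^\chi$, let $\pi_s$ be the frame equal to $\pi$ on the colours with $s_c=-1$ and to zero elsewhere. For fixed $\theta$, the operators $H[\theta+\pi_s]$ commute and sum to zero. Hence
\begin{equation}
\prod_se^{-i\tau H[\theta+\pi_s]}=1 .
\label{echo}
\end{equation}
A factor with negative time $-\tau$ can therefore be replaced exactly by $2^\chi-1$ factors with time $\tau$.

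\subsection{Construction of the drive}

Fix a small $\zeta>0$. We first find finitely many block sets and weights $v_S\ge0$ with
\begin{equation}
H=\sum_Sv_SH_S,\qquad1\le\sum_Sv_S\le1+\zeta .
\label{cover}
\end{equation}
For $\ell>R$, take the $(\ell+R)^2$ translates of $\{1,\dots,\ell\}^2+(\ell+R)\mathbb Z^2$, each with weight $\ell^{-2}$. A pair with displacement $\rr$, $|\rr|_\infty\le R$, lies in $(\ell-|r_x|)(\ell-|r_y|)$ of them. Its total weight is thus $1-d_\rr$, with $0\le d_\rr\le2R/\ell$.

To fill the deficit, choose one $\rr$ from each pair $\pm\rr$. Add the $(2R+1)^2$ translates of $\{\boldsymbol0,\rr\}+(2R+1)\mathbb Z^2$, each with weight $d_\rr$. These contain each pair of displacement $\pm\rr$ exactly once, and no other pair within range. The total weight is $(1+R/\ell)^2+O(1/\ell)$, so Eq.~\eqref{cover} holds for large $\ell$.

Set $t=\kappa T$ and apply Lemma~\ref{lem:pf} to Eq.~\eqref{cover}. This gives a formula of order $p$,
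\begin{equation}
G(t)=\prod_ke^{-itc_kH_{S_k}} .
\label{G}
\end{equation}
We shall realize $G(t)$ exactly in time $T$.

Replace each factor by the word of Lemma~\ref{lem:block}, or by its inverse if $c_k<0$. The resulting word has length at most $(1+\zeta)^3t+o(t)$ and net time at least $t-o(t)$. Its negative times therefore total $O(\zeta)t+o(t)$ in absolute value. We eliminate them with Eq.~\eqref{echo}. All times are then nonnegative, and their sum is at most $[1+O(2^\chi\zeta)]\kappa T+o(T)$. By choosing first $\zeta$ and then $T_0$ small, we make this at most $(1+\kappa)T/2$.

Now append the identity \eqref{echo}, with $\theta=0$ and $\tau\ge0$ still free. Since
\begin{equation}
e^{-it_kH[\theta]}=V(\theta)^\dagger e^{-it_kH_0}V(\theta),
\end{equation}
the word is an alternation of free Ising evolutions and rotation layers. The layers come from a finite list, and their number is bounded independently of $T$ and $\Lambda$. We implement them by Lemma~\ref{lem:rot}, taking $\varepsilon$ to be a fixed multiple of $T$ so small that together they last at most $(1-\kappa)T/2$. The amplitude is then at most $C/T$. Finally, we choose $\tau$ so that the total duration is $T$. This gives $U(T)=G(\kappa T)$ on every $\Lambda$.

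Part (a) follows because every exponent in Eq.~\eqref{G} is a linear combination of the $h_{\ii\jj}$. For (b) we use the theorem of Childs \textit{et al.} \cite{Childs}. It bounds the error of a fixed unitary product formula of order $p$ by a constant times
\begin{equation}
t^{p+1}\sum_{S_0,\dots,S_p}\big\|[H_{S_p},\dots[H_{S_1},H_{S_0}]\dots]\big\| .
\end{equation}
Each nested commutator is a sum of $O(N)$ bounded terms, because the range is finite. For (c), choose one block set $S\supset\Lambda$, so that $H_S=H$ on $\Lambda$, and use $G(t)=e^{-itH_S}$ in the same construction. This proves Theorem~\ref{thm:exact}.

\subsection{Consequences}

Combining the two theorems, the compass model can be realized with exactly conserved parities and exactly degenerate quasienergies whenever
\begin{equation}
|\alpha|=|\beta|<\frac1{4\cos[\pi/(R+2)]}.
\label{best}
\end{equation}
Under the hypotheses of Theorem~\ref{thm:opt}(i), no single-site driving can exceed the right side. Its values for $R=1,2,3$ are $1/2$, $0.354$ and $0.309$, and it decreases to $1/4$. For $R=1$ the whole region $|\alpha|+|\beta|<1$ is reached.

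An $L\times L$ array with power-law couplings is the case $R=L-1$. Part (c) then yields exactly the propagator of the nearest-neighbour compass model, with no trace of the tails, and Eq.~\eqref{best} is sharp. Long-range couplings thus cost less than a factor of two in strength. Within the spin model \eqref{driven}, this settles the case left open in Ref.~\cite{FGP}.

The error in local observables does not grow with $N$. Let $O$ be a single-site operator of norm one, and let $t$ be a multiple of $T$. By the Lieb--Robinson bound, restricting either evolution to the sites within distance $r$ of $O$ changes $O(t)$ by at most $C'e^{-\mu(r-vt)}$. The constants do not depend on the single-site fields \cite{NSY}. We take $r=vt+(p/\mu)|\ln T|$ and apply (b) to the restricted lattice, once for each period. The driven and target evolutions of $O$ then differ by
\begin{equation}
O\big((1+t)(1+t+|\ln T|)^2\,T^p\big).
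\end{equation}

Theorem~\ref{thm:exact} is not specific to the compass model. For example, the uniform frames $0$ and $\pi/2$ average to the XY model, and (a) gives exact conservation of the magnetization along $z$.

\section{Physical implementations}

The general construction has large constants, which we have not estimated. It simplifies considerably for the nearest-neighbour models with $J_x=J_y=J$ that Ref.~\cite{FGP} derives for ultracold bosons and Rydberg atoms, provided their static fields along the Ising axis are compensated. In that case
\begin{align}
H[0]+H[\pi j_y]&=-2J\sum_\jj\sigma^x_\jj\sigma^x_{\jj+\eX},\nonumber\\
H[\tfrac\pi2]+H[\tfrac\pi2+\pi j_x]&=-2J\sum_\jj\sigma^y_\jj\sigma^y_{\jj+\eY},
\end{align}
and the two terms on each line commute. Four frames thus give the horizontal and vertical evolutions exactly, without Lemma~\ref{lem:block}.

Every bond joins the two checkerboard sublattices, so a rotation layer needs one composite pulse on each and no refocusing. The nonzero local fields have moduli $|J|$, $2|J|$, $3|J|$ and $4|J|$. Each pulse is therefore determined by the thirteen single-spin equations of Appendix~\ref{app:A} with $K=4$.

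The drive has a $2\times2$ unit cell. It consists of a uniform field and three standing waves, with wave vectors $(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$. Since $\Lambda$ is arbitrary, the same waveforms work at boundaries and next to vacancies.

\section{Conclusions}

Bounded transverse fields can turn a finite-range Ising lattice into a compass model whose parities are exactly conserved from period to period. This is compatible with any order of accuracy and with any coupling strength below that of ideal pulses. We have determined that strength for all anisotropies when $R=1$, and at $|\alpha|=|\beta|$ for all $R$.

Exactness presupposes known couplings and calibrated fields, and we make no claim about noise or about the time needed to prepare the ground state. For $R\ge2$ and $|\alpha|\ne|\beta|$, Theorem~\ref{thm:opt} only places the optimum of $|\alpha|+|\beta|$ between $1/2$ and $\gamma_R$.

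\appendix

\section{Exact rotations at finite amplitude}\label{app:A}

We prove Lemma~\ref{lem:rot}. The reduction to independent spins is that of Refs.~\cite{Le,Kanaar}, and the Fourier-type pulse is inspired by ensemble control \cite{Li}.

\subsection{One spin}

Let $\mathcal H$ be the finite set of sums $\sum_\rr J(\rr)s_\rr$ with $s_\rr\in\{0,\pm1\}$, and let $h_1,\dots,h_K$ be its positive elements. Write $X,Y,Z$ for the Pauli matrices. Given an angle $\vartheta$, we seek a single function $u(t)$ for which $hX-u(t)Z/2$ generates $e^{i\vartheta Z/2}$ for every $h\in\mathcal H$. Here the phase must be exact as well.

Measure time in units of $\varepsilon$ and put $\lambda=\varepsilon h$. Consider
\begin{align}
W={}&e^{i\vartheta Z/2}\prod_{k=-K}^{K}e^{ik\lambda X/2}e^{ix_kZ}e^{-ik\lambda X/2}\nonumber\\
&\times\prod_{k=1}^{K}e^{ik\lambda Y/2}e^{iy_kZ}e^{-ik\lambda Y/2},
\end{align}
which has $3K+1$ real parameters $(x,y)$. Each factor containing $\lambda$ is a free evolution of duration $|k|/2$, conjugated by a rotation about $z$. So $W$ is a sequence of waits and instantaneous rotations $e^{i\phi Z/2}$. We replace every such rotation by $e^{i\phi Z/2-i\delta\lambda X}$, a square pulse of width $\delta$ and height $\phi/\delta$. The resulting $W$ is entire in $(\lambda,x,y,\delta)$, including at $\delta=0$.

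For real parameters write
\begin{equation}
e^{-i\vartheta Z/2}W=q_0+i(q_1X+q_2Y+q_3Z),
\end{equation}
with real $q_\mu$ and $\sum q_\mu^2=1$. Since $ZW(\lambda)Z=W(-\lambda)$, there are entire functions $f_1,f_2,f_3$ with
\begin{equation}
q_1=\lambda f_1(\lambda^2),\quad q_2=\lambda f_2(\lambda^2),\quad q_3=f_3(\lambda^2).
\end{equation}
Put $z_0=0$ and $z_k=(\varepsilon h_k)^2$. We impose $3K+1$ equations on divided differences:
\begin{align}
f_1[z_1,\dots,z_l]=f_2[z_1,\dots,z_l]&=0,\quad1\le l\le K,\nonumber\\
f_3[z_0,\dots,z_l]&=0,\quad0\le l\le K.
\label{dd}
\end{align}
The left sides are analytic in $(x,y,\delta,\varepsilon)$. At $\varepsilon=0$ they reduce to the leading Taylor coefficients of $f_1$, $f_2$ and $f_3$.

The equations hold at $x=y=0$, $\delta=\varepsilon=0$. At $\delta=0$ and to first order in $(x,y)$,
\begin{align}
q_1&=-\sum_{k=1}^Ky_k\sin k\lambda,\nonumber\\
q_2&=\sum_{k=1}^K(x_k-x_{-k})\sin k\lambda,\\
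q_3&=x_0+\sum_{k=1}^K(x_k+x_{-k}+y_k)\cos k\lambda.\nonumber
\end{align}
Suppose that all Taylor coefficients of these expressions through $\lambda^{2K}$ vanish. The resulting linear systems are of Vandermonde type, with the distinct nodes $k^2$. They give successively $y=0$, $x_k=x_{-k}$ and $x=0$. The Jacobian of Eq.~\eqref{dd} with respect to $(x,y)$ is therefore invertible at the origin.

By the implicit function theorem, Eq.~\eqref{dd} has a small solution $(x,y)$ for all small $(\delta,\varepsilon)$. Fix one such $\delta>0$. For $\varepsilon>0$ the nodes are distinct, so $q_1=q_2=q_3=0$ at $\lambda=0$ and at every $\lambda=\pm\varepsilon h_k$. By continuity $q_0$ is close to $1$ at these points, and hence equals $1$. In physical units the pulse has amplitude $O(1/\varepsilon)$ and duration $\tau=O(\varepsilon)$. For finitely many angles $\vartheta$ we may use the same $\delta$, and thus the same $\tau$.

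\subsection{The lattice}

Write $H_0=\sum_{c<c'}H_{cc'}$, where $H_{cc'}$ contains the bonds between colours $c$ and $c'$. Drive only the sites of one colour $c$. Then $\sigma^x$ is conserved on all other sites. In each joint eigenspace of these operators, the driven spins are independent and see fields in $\mathcal H$. The pulses above therefore produce exactly
\begin{equation}
\Big(\prod_{\jj\text{ of colour }c}e^{i\theta_\jj\sigma^z_\jj/2}\Big)e^{-i\tau H'},
\label{colour}
\end{equation}
where $H'$ is the part of $H_0$ that does not touch colour $c$.

To cancel the last factor, it suffices to realize $\exp(-i\sum d_{cc'}H_{cc'})$ for prescribed $d_{cc'}=O(\varepsilon)$ of either sign. Follow a closed path through all $s\in\{\pm1\}^\chi$, starting with all signs positive and changing one sign at a time. Perform each change by Eq.~\eqref{colour} with angle $\pi$, and wait for a time $t_s$ at $s$. The $\pi$ rotations only change signs of Ising terms, and their product is a phase. The propagator is thus $\exp(-i\sum e_{cc'}H_{cc'})$ with
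\begin{equation}
e_{cc'}=o_{cc'}+\sum_st_s\,s_cs_{c'} .
\end{equation}
The offsets $o_{cc'}=O(\varepsilon)$ come from the pulses and do not depend on the waits. Choose
\begin{equation}
t_s=t_*+2^{-\chi}\sum_{c<c'}(d_{cc'}-o_{cc'})s_cs_{c'},
\end{equation}
with $t_*=O(\varepsilon)$ large enough that every $t_s\ge0$. Orthogonality of the functions $s_cs_{c'}$ gives $e_{cc'}=d_{cc'}$. Treating the colours in turn yields $V(\theta)$. No step depends on $\Lambda$.

\section{Product formulas with short backward steps}\label{app:B}

We prove Lemma~\ref{lem:pf}. Let $A=\sum w_\nu A_\nu$. The symmetric second-order formula $G_2(t)$ has nonnegative coefficients with sum $w$. A symmetric formula of order $2k$ has a logarithm that is odd in $t$, so
\begin{equation}
\log G_{2k}(t)=-itA+t^{2k+1}E+O(t^{2k+3}).
\end{equation}
For a positive integer $M$, define
\begin{equation}
G_{2k+2}(t)=G_{2k}(ut)^M\,G_{2k}(-vt)\,G_{2k}(ut)^M,
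\end{equation}
where $2Mu-v=1$ and $2Mu^{2k+1}=v^{2k+1}$. The first condition preserves the linear term and the sum of the coefficients. The second cancels $E$. The new formula is again symmetric, so it has order $2k+2$.

The sum of the absolute values of the coefficients is multiplied by $2Mu+v=1+2v$. Since $v=[(2M)^{2k/(2k+1)}-1]^{-1}$ tends to zero with $1/M$, taking $M$ large at each of the finitely many steps keeps the total factor below $1+\zeta$.

\section{Exact averaging on blocks}\label{app:C}

We prove Lemma~\ref{lem:block}.

\subsection{Reduction to a fixed dimension}

Let $\theta^{\nu,s}$ equal $\theta^\nu$ on $S$ and $\pi_s$ outside $S$. Averaging over $s$ removes every bond with an end outside $S$, so
\begin{equation}
H_S=\sum_{\nu,s}2^{-\chi}w_\nu H[\theta^{\nu,s}].
\label{HS}
\end{equation}
Split each $H[\theta^{\nu,s}]$ into \emph{pieces}. For each cluster, one piece contains all bonds that touch it. Each remaining bond is a piece by itself. Two different pieces overlap only outside $S$, where both act through $\sigma^x$ alone. They therefore commute, even when they are taken in different frames $\theta^{\nu,s}$. Any word in these frames factorizes into the same word evaluated on each piece.

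The set $S$ and the frames are periodic, and the clusters are finite. Up to translation there are thus finitely many types of piece, even when all possible intersections with $\Lambda$ are counted. Let $B_{\nu,s}$ be $-i$ times the direct sum, over all types, of the piece in frame $\theta^{\nu,s}$. Put $\bar B=\sum2^{-\chi}w_\nu B_{\nu,s}$. These matrices do not depend on $\Lambda$.

It suffices to write $e^{t\bar B}$ as a suitable product of factors $e^{t_kB_{\nu,s}}$. The same identity then holds on each piece. Multiplying over the pieces and using Eq.~\eqref{HS} gives $e^{-itH_S}$ on every $\Lambda$.

\subsection{Removal of the remainder}

We use the commutator construction from the proof of Chow's theorem \cite{Montgomery}. Let $\mathfrak g$ be the real Lie algebra generated by the $B_{\nu,s}$. It has a finite basis $Y_1,\dots,Y_d$ of nested commutators. Suppose that $Y_l$ contains $D_l\ge1$ generators, and let $D=\max D_l$.

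The corresponding nested group commutator of the factors $e^{xB_{\nu,s}}$ is an analytic function
\begin{equation}
\Gamma_l(x)=1+x^{D_l}Y_l+O(x^{D_l+1}).
\end{equation}
It has a fixed number of factors, each with time $\pm x$. Define $g_l(y)=\Gamma_l(y^{1/D_l})$ for $y\ge0$, and $g_l(y)=g_l(-y)^{-1}$ for $y<0$. Then $g_l$ is continuously differentiable, with $g_l'(0)=Y_l$. By the Baker--Campbell--Hausdorff formula, the map
\begin{equation}
\Phi(y_1,\dots,y_d)=\log\prod_lg_l(y_l)
\end{equation}
takes a neighbourhood of zero into $\mathfrak g$. Its derivative at zero is invertible, so it has a local $C^1$ inverse.

Let $G(t)$ be the formula of Lemma~\ref{lem:pf}, of order $D$, for $e^{t\bar B}$. Its net time is $t$ and its length is at most $(1+\zeta)t$. For small $t$, the matrix $\log[G(t)^{-1}e^{t\bar B}]$ belongs to $\mathfrak g$ and is $O(t^{D+1})$. It therefore equals $\Phi(y)$ for some $y=O(t^{D+1})$, and
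\begin{equation}
e^{t\bar B}=G(t)\prod_lg_l(y_l)
\end{equation}
holds exactly. The correction has a bounded number of factors, with times $|y_l|^{1/D_l}=O(t^{1+1/D})=o(t)$. This proves the lemma.

\end{document}
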